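\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\expdim}{expdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Obstructed stable bundles beyond O'Grady's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal surface of general type, polarized by a class close to $K_S$. O'Grady asked whether the moduli spaces of sheaves on $S$ of rank $r$ and discriminant $\Delta$ are reduced of the expected dimension whenever $\Delta>r(p_g+1)$. We show that the answer is negative in every rank $r\geq 2$, even for slope-stable vector bundles. On a sequence of regular surfaces with ample canonical class, we construct families of unexpected dimension for which $\Delta/r(p_g+1)$ approaches $5/4$ in rank two and $3/2$ in large rank. When $r\geq 5$ we also give simply connected examples.
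\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a smooth complex projective surface with ample canonical class $K$. We write $M(r,D,\Delta)$ for the moduli space of vector bundles on $S$ that are slope-stable with respect to $K$ and have rank $r\geq2$, determinant $D$ and discriminant $\Delta=c_2-\frac{r-1}{2r}c_1^2$. Every component has dimension at least
\[\expdim M(r,D,\Delta)=2r\Delta-(r^2-1)\chi(\OO_S).\]
In this paper we study how large $\Delta$ must be for equality to hold. We show that an involution of $S$ can force components of larger dimension, and that each of its isolated fixed points widens the range of $\Delta$ in which they occur.

For $\Delta\gg0$ the moduli space is generically smooth of the expected dimension. This was proved in rank two by Donaldson \cite{Don} (see also Friedman \cite{Fri} and Zuo \cite{Zuo}), and in all ranks by Gieseker--Li \cite{GL} and O'Grady \cite{OG1}. Effective bounds were obtained by O'Grady and by Langer \cite{Lan}. In rank two, O'Grady's bound is a constant multiple of $K^2$.

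For small $\Delta$, on the other hand, Gieseker \cite{Gie} and O'Grady \cite{OG1} found moduli spaces of unexpected dimension. O'Grady then proposed a sharp bound \cite[\S1, Question]{OG2}. He asked whether, on a minimal surface of general type with polarization sufficiently close to $K$, the moduli space of semistable sheaves is reduced of the expected dimension as soon as
\begin{equation}\label{eq:OG}
\Delta>r(p_g+1).
\end{equation}
The results of Mestrano--Simpson \cite{MS} on rank two bundles on a very general quintic are consistent with this bound. Sheaves that are neither locally free nor slope-stable can violate it for an elementary reason (Remark \ref{boundary}), so the substantial case is that of slope-stable vector bundles, as in Donaldson's theorem. We are not aware of an earlier answer in this case.

\subsection{Dimensions of moduli spaces}
We say that \emph{O'Grady's bound fails on $S$ in rank $r$} if some $M(r,D,\Delta)$ satisfying \eqref{eq:OG} has dimension greater than expected. Our results are the following.

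\begin{theorem}\label{main}
O'Grady's question has a negative answer in every rank $r\geq2$.
\begin{enumerate}
\item (All ranks) For every $p\geq3$ there is a regular surface $S_p$ with $K$ ample and $p_g=p$ with the following property. For every $r\geq 2$ and every even integer $\Delta$ with
\[0<\Delta<\frac{r^2-1+2\lfloor r^2/4\rfloor}{r}\,p,\]
some $M(r,D,\Delta)$ with $D$ torsion has dimension greater than expected. If $p\geq9$, then O'Grady's bound fails on $S_p$ in every rank. See Theorem \ref{allranks}.
\item (Genus two fibrations) Let $S$ be a regular surface with a genus two fibration, with $K$ ample and $p_g\geq1$. If $K^2$ is even and $K^2\geq 2p_g+6$, then O'Grady's bound fails on $S$ in all sufficiently large ranks. See Theorem \ref{genus2}.
\item (Simply connected surfaces) There are simply connected surfaces with $K$ ample on which O'Grady's bound fails in every rank $r\geq5$. See Example \ref{dP}.
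\end{enumerate}
\end{theorem}

Letting $p\to\infty$ in (1), we see that a bound $\Delta>C\,r(p_g+1)$ valid on all such surfaces in a given rank must have $C\geq5/4$. If it is valid in all ranks, then $C\geq 3/2$. We do not determine the optimal constant. Proposition \ref{ranktwo} gives a partial converse in rank two.

Our bundles are invariant under an involution $\iota$ of $S$. We let $\iota$ act trivially on their fibers along the fixed curve, and with eigenspaces of dimensions $a=\lceil r/2\rceil$ and $b=\lfloor r/2\rfloor$ at each of the $k$ isolated fixed points. When the fixed curve has large degree, invariant deformations are unobstructed, and such bundles move in a family of dimension
\[r\Delta-r^2+1+\tfrac12abk.\]
The last term is what carries us past \eqref{eq:OG}.

The main point is to show that stable bundles of this kind exist for the small values of $\Delta$ that matter, where the asymptotic existence theorems do not apply. We use an equivariant form of the method of complete families of Dr\'ezet--Le Potier \cite{DLP}, which Walter \cite{Wal} applied to birationally ruled surfaces, together with Artamkin's smoothing of torsion-free sheaves \cite{Art}. Because $a$ and $b$ differ by at most one, the isolated fixed points contribute with a favorable sign to the estimate that rules out destabilizing subsheaves.

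\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and records the Riemann--Roch and Lefschetz formulas that we need. In Section \ref{families} we construct the invariant stable bundles and count their moduli. In Section \ref{unexpected} we construct the surfaces and prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
Throughout, $S$ is a smooth complex projective surface with $K$ ample and $H^1(\OO_S)=0$. We set $\chi=\chi(\OO_S)=p_g+1$. Our reference for moduli of sheaves is \cite{HL}.

\subsection{Numerical invariants \& stability}
The slope of a torsion-free sheaf $E$ is $c_1(E)\cdot K/r(E)$, and (semi)stable always means slope-(semi)stable. Semistability is an open condition in flat families. A semistable sheaf satisfies Bogomolov's inequality $\Delta(E)\geq0$ \cite[Theorem 3.4.1]{HL}.

Let $F$ and $Q$ be torsion-free of ranks $r'$ and $r''$, and set $\xi=c_1(Q)/r''-c_1(F)/r'$. By Riemann--Roch,
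\begin{equation}\label{eq:RR}
\chi(F,Q)=r'r''\left(\chi+\tfrac12\xi^2-\tfrac12\xi\cdot K\right)-r''\Delta(F)-r'\Delta(Q).
\end{equation}
If $E$ is an extension of $Q$ by $F$, of rank $r$, then
\begin{equation}\label{eq:disc}
\Delta(E)=\Delta(F)+\Delta(Q)-\frac{r'r''}{2r}\xi^2.
\end{equation}

\subsection{Involutions}
Let $\iota$ be a nontrivial involution of $S$. Its fixed locus is the disjoint union of a smooth curve $R$ and a finite set of $k$ points, at each of which $d\iota=-1$. An equivariant sheaf is a sheaf with a linearization for the group $\langle\iota\rangle$. We denote the invariant part of a representation by a superscript $+$, and put
\[\chi^+(F,Q)=\sum_i(-1)^i\dim\Ext^i(F,Q)^+,\qquad \chi^+(E)=\chi^+(\OO_S,E).\]
The canonical bundle carries its natural linearization. This acts by $-1$ on the fibers along $R$ and by $+1$ at the isolated fixed points, and it makes Serre duality equivariant.

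\begin{definition}
An equivariant torsion-free sheaf is \emph{admissible} if $\iota$ acts trivially on its fiber at a general point of each component of $R$. An admissible line bundle is \emph{odd} if $\iota$ acts by $-1$ on its fiber at every isolated fixed point.
\end{definition}

A saturated subsheaf of a torsion-free sheaf is a subbundle away from finitely many points. Hence a saturated invariant subsheaf of an admissible sheaf is admissible, and so is the quotient.

Let $E$ be an admissible vector bundle, and let $\tau_x(E)$ be the trace of $\iota$ on its fiber at an isolated fixed point $x$. The holomorphic Lefschetz formula \cite[Theorem 4.6]{AS} says that
\begin{equation}\label{eq:Lef}
2\chi^+(E)-\chi(E)=\sum_i(-1)^i\tr\big(\iota\mid H^i(E)\big)=\frac14\sum_x\tau_x(E)+\frac12c_1(E)\cdot R-\frac{r(E)}4K\cdot R.
\end{equation}

\begin{lemma}\label{ext2}
Suppose $K\cdot R>K^2$. If $F$ and $G$ are admissible semistable sheaves of slope zero, then $\Ext^2(F,G)^+=0$. Moreover,
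\begin{equation}\label{eq:KR}
\chi-\tfrac14K\cdot R=2-\tfrac14k.
\end{equation}
\end{lemma}

\begin{proof}
The space $\Ext^2(F,G)^+$ is dual to $\Hom(G,F\otimes K)^+$. Along $R$ the involution acts by $+1$ on $G$ and by $-1$ on $F\otimes K$. An invariant homomorphism therefore vanishes along $R$ and gives a map $G\to F^{\vee\vee}(K-R)$. The target is semistable of negative slope, so the map is zero.

In particular $H^2(\OO_S)^+=0$ and $\chi^+(\OO_S)=1$. Now \eqref{eq:KR} is formula \eqref{eq:Lef} for $\OO_S$.
\end{proof}

\section{Complete families of invariant sheaves}\label{families}
In this section we construct invariant stable bundles. The result is the following.

\begin{theorem}\label{construction}
Let $\iota$ be an involution of $S$ with $K\cdot R>K^2$ and $k\geq8$. Suppose there is an odd line bundle $L$ with $L\cdot K=L\cdot R=0$. For $r\geq2$ and $n\geq1$, set
\[a=\lceil r/2\rceil,\qquad b=\lfloor r/2\rfloor,\qquad \Delta=2n-\frac{ab}{2r}L^2.\]
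Then $M(r,L^{b},\Delta)$ contains an irreducible subvariety of dimension $r\Delta-r^2+1+\frac12abk$. In particular,
\begin{equation}\label{eq:excess}
\dim M(r,L^b,\Delta)-\expdim M(r,L^b,\Delta)\geq(r^2-1)p_g+\tfrac12abk-r\Delta.
\end{equation}
\end{theorem}

We keep these hypotheses and this notation until the end of the section. The Hodge index theorem gives $L^2\leq0$, so $\Delta>0$.

\subsection{Elementary modifications}
Let $V=\OO_S^{\oplus a}\oplus L^{\oplus b}$. Choose $n$ distinct free orbits of $\iota$, and let $Z$ be their union. Choose a one-dimensional quotient of $V$ at one point of each orbit, and transport it to the other point by $\iota$. We obtain an equivariant exact sequence
\[0\to E_0\to V\to\OO_Z\to0.\]
The sheaf $E_0$ is admissible and semistable of slope zero. Its determinant is $L^b$, and its discriminant is $\Delta$ by \eqref{eq:disc}.

\begin{lemma}\label{complete}
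There is a flat family $(E_t)_{t\in T}$ of equivariant sheaves containing $E_0$, with $T$ smooth and irreducible, such that for all $t\in T$:
\begin{enumerate}
\item $E_t$ is admissible and semistable, with determinant $L^b$;
\item $E_t$ is locally free along the fixed locus, and $\tau_x(E_t)=a-b$ at every isolated fixed point $x$;
\item the Kodaira--Spencer map $T_tT\to\Ext^1(E_t,E_t)^+$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\gg0$ the sheaf $E_0(mK)$ is globally generated and has no higher cohomology. Thus $E_0$ is an equivariant quotient of $G=H^0(E_0(mK))\otimes\OO_S(-mK)$. Let $T$ be a neighborhood of this quotient in the fixed subscheme of $\iota$ on the Quot scheme of $G$. After shrinking $T$, every $E_t$ is torsion-free, semistable, and locally free along the fixed locus, and $E_t(mK)$ has no higher cohomology. The eigenvalues of $\iota$ along the fixed locus are locally constant in $t$. So is the determinant, since $H^1(\OO_S)=0$. This gives (1) and (2).

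Let $N_t=\ker(G\to E_t)$. Since $\Ext^i(G,E_t)=0$ for $i>0$, the map $\Hom(N_t,E_t)\to\Ext^1(E_t,E_t)$ is surjective and $\Ext^1(N_t,E_t)\simeq\Ext^2(E_t,E_t)$. We have $T_tT=\Hom(N_t,E_t)^+$, which gives (3).

The obstruction to lifting an invariant quotient across a small extension of Artin rings is invariant. It therefore lies in $\Ext^2(E_t,E_t)^+$, which vanishes by Lemma \ref{ext2}. The lifts form an affine space on which $\iota$ acts by an affine involution, so one of them is invariant. Hence $T$ is smooth, and we replace it by the component containing $E_0$.
\end{proof}

\subsection{Local freeness \& stability}
The first lemma is the equivariant version of Artamkin's argument \cite{Art}.

\begin{lemma}\label{free}
The general $E_t$ is locally free.
\end{lemma}

\begin{proof}
Let $z\in Z$, with local coordinates $x,y$. Near $z$ the sheaf $E_0\simeq\mathfrak m_z\oplus\OO^{r-1}$ is the cokernel of
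\[v=(x,y,0,\dots,0)\colon\OO\to\OO^{r+1}.\]
Hence $\mathcal Ext^1(E_0,E_0)_z\simeq\CC^{r+1}$, and we normalize this isomorphism so that the first-order deformation $v+\epsilon w$ has class $w(z)$. Since $r\geq2$, we may take the class $e_3=(0,0,1,0,\dots,0)$ at one point of each orbit in $Z$. Transporting these classes by $\iota$ gives an element of $H^0(\mathcal Ext^1(E_0,E_0))^+$.

The obstruction to lifting this element to $\Ext^1(E_0,E_0)^+$ lies in $H^2(\mathcal End(E_0))^+$. This group equals $H^2(\mathcal End(V))^+$, which vanishes by Lemma \ref{ext2}. By Lemma \ref{complete} (3), a lift is the Kodaira--Spencer class of a smooth curve germ $\Gamma\subseteq T$, with parameter $s$.

Near $(z,0)$ the family over $\Gamma$ is the cokernel of a vector $v+sw+O(s^2)$ with $w(z)=e_3$. The first three entries of this vector have differentials $dx,dy,ds$ at $(z,0)$, so it has an isolated zero there. Thus the closed subset of $S\times\Gamma$ on which the family is not locally free meets the central fiber only in isolated points of that subset. Since $S$ is proper, the general member of $\Gamma$ is locally free. Local freeness is open in $T$.
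\end{proof}

\begin{lemma}\label{invariant}
Let $E$ be an admissible semistable vector bundle of slope zero. Then every saturated stable subsheaf $F\subseteq E$ of slope zero is invariant.
\end{lemma}

\begin{proof}
Suppose $F\neq\iota F$. Both are saturated, so $F\cap\iota F$ has smaller rank than $F$. If this intersection were nonzero it would have negative degree, and then $F+\iota F\subseteq E$ would have positive degree. So $F\oplus\iota F\to E$ is injective.

At a general point of $R$, the subsheaves $F$ and $\iota F$ are subbundles with the same fiber, because $\iota$ acts trivially on the fiber of $E$. Hence $F\oplus\iota F\to E$ drops rank along $R$, which is nonempty. The saturation of its image has positive degree, contradicting semistability.
\end{proof}

\begin{proposition}\label{stable}
The general $E_t$ is a stable vector bundle.
\end{proposition}

\begin{proof}
Stability is open, so suppose that no locally free $E_t$ is stable. By Lemmas \ref{free} and \ref{invariant}, the general $E_t$ then has a saturated invariant subsheaf of slope zero and rank strictly between $0$ and $r$. The relative Quot scheme of invariant subsheaves has countably many irreducible components, each projective over $T$. So some component $T'$, with its reduced structure, surjects onto $T$ and has as its general point an equivariant sequence
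\[0\to F\to E\to Q\to0.\]
Here $E=E_t$ is locally free, and $F$ and $Q$ are admissible semistable sheaves of slope zero and of positive ranks $r'$ and $r''$. The sheaf $F$ is reflexive, hence locally free. We bound $\chi^+(F,Q)$ in two incompatible ways.

\emph{Step I: $\chi^+(F,Q)\geq0$.} By generic smoothness, $F\subseteq E$ extends along every tangent direction of $T$ at $t$. By \cite[Proposition 2.2.7]{HL}, the composition
\[T_tT\to\Ext^1(E,E)^+\to\Ext^1(E,Q)^+\to\Ext^1(F,Q)^+\]
is therefore zero. The first map is surjective by Lemma \ref{complete}. The cokernels of the other two embed in $\Ext^2(E,F)^+$ and $\Ext^2(Q,Q)^+$, which vanish by Lemma \ref{ext2}. Hence $\Ext^1(F,Q)^+=0$, and $\chi^+(F,Q)\geq0$.

\emph{Step II: $c_1(F)\cdot R=0$.} Since $T'\to T$ is surjective, $F$ specializes to a subsheaf $F_0\subseteq E_0\subseteq V$ of rank $r'$ and slope zero. The bundle $\bigwedge^{r'}V$ is a direct sum of powers of $L$, so there is a nonzero map $\det F_0\to L^j$ for some $j$. Both line bundles have degree zero with respect to the ample class $K$, so this map is an isomorphism. Thus $c_1(F)\cdot R=jL\cdot R=0$.

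\emph{Step III: $\chi^+(F,Q)<0$.} Apply \eqref{eq:Lef} to $F^\vee\otimes E$ and to $F^\vee\otimes F$, and subtract. Since $c_1(E)\cdot R=c_1(F)\cdot R=0$, we get
\[2\chi^+(F,Q)=\chi(F,Q)+\frac14\sum_x\tau_x(F)\big(a-b-\tau_x(F)\big)-\frac{r'r''}4K\cdot R.\]
Each $\tau_x(F)$ is an integer and $a-b\in\{0,1\}$, so every term of the sum is nonpositive.

In \eqref{eq:RR} we have $\xi\cdot K=0$. The three numbers $-\xi^2$, $\Delta(F)$ and $\Delta(Q)$ are nonnegative, by the Hodge index theorem and Bogomolov's inequality. They do not all vanish, by \eqref{eq:disc} and $\Delta>0$. Hence $\chi(F,Q)<r'r''\chi$. Using \eqref{eq:KR} and $k\geq8$, we conclude that
\[2\chi^+(F,Q)<r'r''\left(\chi-\tfrac14K\cdot R\right)=r'r''\left(2-\tfrac14k\right)\leq0.\]
This contradicts Step I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
By Proposition \ref{stable}, a dense open subset of $T$ maps to $M(r,L^b,\Delta)$. By Lemma \ref{complete} (3), the differential of this map at $E=E_t$ has image $\Ext^1(E,E)^+$. The closure of the image of the map is therefore irreducible of dimension
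\[\dim\Ext^1(E,E)^+=1-\chi^+(E,E),\]
where we have used that $E$ is simple and that $\Ext^2(E,E)^+=0$.

At each isolated fixed point, the trace of $\iota$ on $E^\vee\otimes E$ is $(a-b)^2=r^2-4ab$. By \eqref{eq:RR}, \eqref{eq:Lef} and \eqref{eq:KR},
\[2\chi^+(E,E)=r^2\chi-2r\Delta+\frac k4(r^2-4ab)-\frac{r^2}4K\cdot R=2r^2-2r\Delta-abk.\]
This gives the stated dimension. Subtracting $2r\Delta-(r^2-1)(p_g+1)$ gives \eqref{eq:excess}.
\end{proof}

\section{Moduli spaces of unexpected dimension}\label{unexpected}
We now apply Theorem \ref{construction}. Note that $ab=\lfloor r^2/4\rfloor$. At $\Delta=r(p_g+1)$ the right side of \eqref{eq:excess} equals $\frac12abk-p_g-r^2$, so we need involutions with many isolated fixed points relative to $p_g$.

\subsection{Counterexamples in every rank}
Fix $p\geq3$. Let $B$ be a hyperelliptic curve $u^2=h(t)$ of genus $p-1$, where $h$ has $2p$ distinct roots. Let $Y=B\times\PP^1$, with coordinate $x$ on the second factor. The involution $(t,u,x)\mapsto(t,-u,-x)$ of $Y$ has $4p$ fixed points, and it leaves invariant the finite map
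\[Y\to\PP^1\times\PP^1,\qquad(t,u,x)\mapsto(t,x^2).\]
Let $N$ be the pullback of $\OO(1,2)$ under this map, and let $G$ be a general form of bidegree $(2,4)$ on $\PP^1\times\PP^1$. By Bertini's theorem the curve $G(t,x^2)=0$ in $|2N|$ is smooth and misses the $4p$ fixed points. Let $\pi\colon\widetilde S\to Y$ be the double cover
\[y^2=G(t,x^2).\]
It carries two commuting involutions
\[\sigma(t,u,x,y)=(t,-u,-x,-y),\qquad\widetilde\iota(t,u,x,y)=(t,u,x,-y).\]
A fixed point of $\sigma$ would have $y=0$ and would lie over one of the $4p$ points, so $\sigma$ acts freely. We set $S_p=\widetilde S/\sigma$, and let $\iota$ be the involution of $S_p$ induced by $\widetilde\iota$.

\begin{lemma}\label{Sp}
The surface $S_p$ is regular with $K$ ample, and
\[K^2=8p-8,\qquad K\cdot R=8p-4,\qquad k=4p,\qquad p_g=p.\]
It has an odd line bundle $L$ of order two.
\end{lemma}

\begin{proof}
We record numerical classes on $Y$ by their degrees on $B$ and on $\PP^1$. Then $N=(2,4)$ and $K_Y+N=(2p-2,2)$. So $K_{\widetilde S}=\pi^*(K_Y+N)$ is ample, and hence so is $K$. Since $H^1(Y,N^{-1})=0$, we have $H^1(\OO_{\widetilde S})=H^1(\OO_B)$. On this space $\sigma$ acts by $-1$, so $S_p$ is regular.

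The fixed locus of $\iota$ is the image of the fixed loci of $\widetilde\iota$ and $\sigma\widetilde\iota$. The first is the ramification curve of $\pi$, of class $\pi^*N$. The second consists of the $8p$ points lying over the fixed points in $Y$. Both $\widetilde S\to Y$ and $\widetilde S\to S_p$ have degree two, so
\[K^2=(K_Y+N)^2=8p-8,\qquad K\cdot R=(K_Y+N)\cdot N=8p-4,\qquad k=4p.\]
In particular $K\cdot R>K^2$, and \eqref{eq:KR} gives $\chi=p+1$.

Let $L$ be the $\sigma$-anti-invariant part of the direct image of $\OO_{\widetilde S}$, linearized by $\widetilde\iota$. It has order two. Its fiber at a point is the line of functions taking opposite values on the two preimages of the point. The map $\widetilde\iota$ fixes these preimages over $R$ and exchanges them over an isolated fixed point. Hence $L$ is odd.
\end{proof}

\begin{theorem}\label{allranks}
Let $r\geq2$ and let $\Delta$ be a positive even integer. On $S_p$, the moduli space $M=M(r,L^{\lfloor r/2\rfloor},\Delta)$ is nonempty and satisfies
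\[\dim M-\expdim M\geq\left(r^2-1+2\lfloor r^2/4\rfloor\right)p-r\Delta.\]
If $p\geq9$, then O'Grady's bound fails on $S_p$ in every rank $r\geq2$.
\end{theorem}

\begin{proof}
Since $L$ is numerically trivial, the first statement follows from Lemma \ref{Sp} and Theorem \ref{construction}. For the second, we need an even integer $\Delta$ with
\[r^2(p+1)<r\Delta<\left(r^2-1+2\lfloor r^2/4\rfloor\right)p.\]
One exists if the two outer terms differ by more than $2r$, that is, if
\[\left(2\lfloor r^2/4\rfloor-1\right)p>r^2+2r.\]
For $r=2$ this says $p>8$. For $r\geq3$ and $p\geq 9$ the left side is at least $\frac92(r^2-3)$, which exceeds $r^2+2r$.
\end{proof}

\begin{example}
The surface $S_9$ has $p_g=9$ and $K^2=64$, so in rank two \eqref{eq:OG} reads $\Delta>20$. The moduli space $M(2,L,22)$ has expected dimension $58$ and contains a subvariety of dimension $59$.
\end{example}

\subsection{Genus two fibrations}
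The surfaces $S_p$ have infinite fundamental group, but the failure of \eqref{eq:OG} does not depend on this. On a genus two fibration the reducible fibers take over the role of the \'etale cover. The formula for $k$ below is a form of Horikawa's formula \cite{Hor}.

\begin{lemma}\label{fibers}
Let $f\colon S\to\PP^1$ be a genus two fibration, and let $\iota$ be the fiberwise hyperelliptic involution. Then
\[K\cdot R=K^2+2p_g,\qquad k=K^2-2p_g+4.\]
If $K^2$ is even, there is an odd line bundle $L$ with $L\cdot K=L\cdot R=0$ and $L^2=-k$.
\end{lemma}

\begin{proof}
The involution is biregular because $K$ is ample. Restricting to a general fiber, we see that it acts by $-1$ on $f_*\OO_S(K)$ and trivially on $H^0(2K)$. Thus \eqref{eq:Lef}, applied to $\OO_S$ and to $\OO_S(2K)$, reads\[1-p_g=\tfrac14k-\tfrac14K\cdot R,\qquad K^2+p_g+1=\tfrac14k+\tfrac34K\cdot R.\]
The two formulas follow.

Let $x$ be an isolated fixed point, and let $\Phi$ be the fiber through it. Since $K\cdot\Phi=2$ and $K$ is ample, either $\Phi$ is integral or $\Phi=C+C'$ with $C$ and $C'$ integral of canonical degree one. In the latter case adjunction shows that $C^2$ is odd. Hence $C\neq C'$ and
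\[C\cdot C'=-C^2=3-2p_a(C)\in\{1,3\}.\]
In particular $\Phi$ is reduced and connected, so $H^0(\omega_\Phi)$ is a fiber of $f_*\OO_S(K)$. Now $\iota$ acts by $-1$ on this space and by $+1$ on the fiber of $K$ at $x$. So $x$ is a base point of $|\omega_\Phi|$.

An integral fiber has no such base point \cite[Theorem 1.6]{Har}. Neither does a fiber with $C\cdot C'=3$: its components are smooth rational curves, and $H^0(\omega_\Phi)$ restricts isomorphically onto $H^0(\OO_{\PP^1}(1))$ on each. Hence $C\cdot C'=1$, and both components have arithmetic genus one. The inclusion $\OO_C\simeq\omega_C\subseteq\omega_\Phi$ gives a section with no zeros on $C\smallsetminus C'$, and likewise for $C'$. We conclude that $x=C\cap C'$, and that $x$ is the only isolated fixed point on $\Phi$.

The curves $C$ and $C'$ are smooth and transverse at $x$, where $d\iota=-1$, so each is invariant. With its natural linearization, $\OO_S(-C)$ is admissible, with trace $-1$ at $x$ and $+1$ at the other isolated fixed points. The involution acts by $+1$ on $H^0(\OO_C)$ and by $-1$ on $H^1(\OO_C)=H^0(\omega_C)^\vee$. Subtracting \eqref{eq:Lef} for $\OO_S(-C)$ from \eqref{eq:Lef} for $\OO_S$ gives $2=\frac12+\frac12C\cdot R$. So $C\cdot R=3$.

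Suppose $K^2$ is even, so that $k$ is even. Choose one component $C_x$ of the fiber through each isolated fixed point $x$, and put
\[L=\OO_S\Big(\sum_xC_x\Big)\otimes f^*\OO_{\PP^1}(-k/2).\]
This line bundle is odd. A fiber has degree $2$ on $K$ and $6$ on $R$, so $L\cdot K=L\cdot R=0$. The $C_x$ are disjoint with $C_x^2=-1$, so $L^2=-k$.
\end{proof}

\begin{theorem}\label{genus2}
Let $S$ have a genus two fibration. Suppose that $p_g\geq1$ and that $k=K^2-2p_g+4$ is even and at least $8$. Let $L$ be as in Lemma \ref{fibers}. For $r\geq2$ and $n\geq1$, set $\Delta=2n+\lfloor r^2/4\rfloor k/2r$. Then $M=M(r,L^{\lfloor r/2\rfloor},\Delta)$ is nonempty and satisfies
\[\dim M-\expdim M\geq(r^2-1)p_g-2rn.\]
O'Grady's bound fails on $S$ in every rank $r\geq3$ such that
\begin{equation}\label{eq:crit}
\tfrac12\lfloor r^2/4\rfloor k>p_g+r^2+2r.
\end{equation}
If $K^2\geq2p_g+6$, this includes all sufficiently large $r$.
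\end{theorem}

\begin{proof}
The base of the fibration is $\PP^1$ because $S$ is regular. The first statement then follows from Lemma \ref{fibers} and Theorem \ref{construction}.

Let $r\geq3$, and let $n$ be the largest integer with $2rn<(r^2-1)p_g$. Then $n\geq1$, the dimension of $M$ is greater than expected, and
\[r\Delta\geq(r^2-1)p_g-2r+\tfrac12\lfloor r^2/4\rfloor k.\]
Under \eqref{eq:crit} the right side exceeds $r^2(p_g+1)$. Finally, if $K^2\geq2p_g+6$ then $k\geq10$, and the left side of \eqref{eq:crit} is at least $\frac54(r^2-1)$.
\end{proof}

\begin{example}\label{dP}
Let $X$ be a del Pezzo surface of degree one, and let $A=-K_X$. For even $d\geq34$, let $S\subseteq X\times\PP^1$ be a general member of the ample, base point free system $|2A\boxtimes\OO(d)|$. Then $S$ is smooth, and it is simply connected by the Lefschetz hyperplane theorem. Its canonical bundle is the restriction of $A\boxtimes\OO(d-2)$, which is ample. The fibers of $S\to\PP^1$ lie in $|2A|$ and have genus two. Using $A^2=1$ and $h^0(A)=2$, we find
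\[K^2=5d-8,\qquad p_g=2d-2,\qquad k=d.\]
Condition \eqref{eq:crit} becomes $\left(\frac12\lfloor r^2/4\rfloor-2\right)d>r^2+2r-2$. For $r\geq5$ the left side is at least $\frac{17}4(r^2-17)$, which exceeds the right side. So O'Grady's bound fails on $S$ in every rank $r\geq5$. This completes the proof of Theorem \ref{main}.
\end{example}

\subsection{Comparison with other obstructions}
In rank two, the lower bound in Theorem \ref{genus2} is positive exactly when $4\Delta<K^2+4\chi$. We show that this inequality holds on every component whose obstructions are of the simplest kind. Write $\ad E$ for the bundle of traceless endomorphisms of $E$. The obstruction space at $E$ is dual to $H^0(\ad E\otimes K)$.

\begin{proposition}\label{ranktwo}
Let $W$ be a component of $M(2,D,\Delta)$. Suppose that for general $E\in W$ the bundle $\ad E\otimes K$ has a nowhere vanishing section $\phi$. Then $4\Delta<K^2+4\chi$.
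\end{proposition}

\begin{proof}
Near a general point, $W_{\mathrm{red}}$ is smooth and $h^0(\ad E\otimes K)$ is constant on it. So $\phi$ extends along $W_{\mathrm{red}}$, and $T_EW_{\mathrm{red}}$ lies in the kernel of
\[[\phi,-]\colon H^1(\ad E)\to H^1(\ad E\otimes K).\]
A nonzero element of $\mathfrak{sl}_2$ spans its own centralizer, so there is an exact sequence
\[0\to\OO_S(-K)\xrightarrow{\ \phi\ }\ad E\xrightarrow{[\phi,-]}\ad E\otimes K\xrightarrow{\tr(\phi\,\cdot\,)}\OO_S(2K)\to0.\]
Since $H^1(-K)=0$, the kernel above embeds in the cokernel of $H^0(\ad E\otimes K)\to H^0(2K)$.

The image of the last map contains $\tr\phi^2$, which is nonzero. Indeed, otherwise $\phi$ would be nilpotent with kernel a line subbundle $N$ and $E/N\simeq N\otimes K$, so that $\Delta=-K^2/4<0$. We conclude that
\[4\Delta-3\chi\leq\dim W\leq h^0(2K)-1=K^2+\chi-1.\qedhere\]
\end{proof}

\begin{remark}\label{boundary}
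For Gieseker-stable sheaves, \eqref{eq:OG} can fail at the boundary of the moduli space. If $\Delta>r$, the kernel of a general quotient of $\OO_S^{\oplus r}$ of length $\Delta$ is Gieseker-stable. These kernels depend on $(r+1)\Delta-r^2+1$ parameters, which is more than expected when $\Delta<(r+1)p_g$. They are neither locally free nor slope-stable, so they do not lie in the spaces $M(r,D,\Delta)$. Their range also exceeds \eqref{eq:OG} by a factor of at most $1+1/r$, whereas the factor in Theorem \ref{allranks} tends to $3/2$.
\end{remark}

\end{document}
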